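# Optimal Stability–Approximation Trade-offs for the Dynamic Broadcast Range-Assignment Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the broadcast range-assignment problem, each point $p$ of a set $P\subset\mathbb R^d$ receives a range $\rho(p)$. A message from a source must be able to reach all of $P$, and the cost $\sum_p\rho(p)^\alpha$ is to be minimized. An algorithm that maintains a solution under insertions and deletions is *$k$-stable* if no update changes more than $k$ ranges. De Berg, Sadhukhan and Spieksma asked how the approximation ratio depends on $k$, and obtained constant stability and constant ratio on the line and, for $\alpha\ge2$, in the plane.

We determine the best ratio of a deterministic $k$-stable algorithm, up to a constant factor, for every $d\ge2$ and every $\alpha>1$. Let $n$ bound the number of points and let $\lambda=2+\log n/\log k$. There are three regimes.

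- For $\alpha\ge d$ the ratio is $\Theta(1)$, by the known spanning-tree method.
- For $d-1\le\alpha<d$ the ratio is $\Theta(\log^2\lambda)$ for every $k$ above a constant. In particular it is $\Theta((\log\log n)^2)$ for constant stability. This covers $1<\alpha<2$ in $\mathbb R^2$ and $\alpha=2$ in $\mathbb R^3$.
- For $1<\alpha<d-1$, and in general metric spaces, the ratio is $\Theta(\lambda)$ for every $k\ge\log^4n$.

Thus constant stability and constant ratio can be combined if and only if $\alpha\ge d$. For $1<\alpha<d$ a constant ratio requires stability $n^{\Omega(1)}$, even without deletions.

## 1 Introduction

**The broadcast range-assignment problem.** Let $P$ be a finite set of points in $\mathbb R^d$ containing a source $s$. A range assignment $\rho$ defines a directed graph on $P$, with an edge $(p,q)$ whenever $|pq|\le\rho(p)$. A point is *reached* if this graph has a path to it from $s$, and $\rho$ is *feasible* if all points are reached. The cost of $\rho$ is $\sum_p\rho(p)^\alpha$, where the constant $\alpha>1$ is the distance-power gradient. We write $\mathrm{OPT}$ for the minimum cost of a feasible assignment.

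The static problem is NP-hard for $d\ge2$ [4, 10]. For $\alpha\ge d$, a minimum spanning tree $T$ satisfies
$$\sum_{e\in T}|e|^\alpha=O(\mathrm{OPT}),\tag{1}$$
and so it gives a constant-factor approximation [1, 4, 8]. For $\alpha<d$, inequality (1) fails by a polynomial factor already on a grid.

De Berg, Markovic and Umboh [5] studied an online version in which ranges never decrease, comparing against an offline solution with the same restriction. De Berg, Sadhukhan and Spieksma [6] introduced the dynamic version considered here. Points other than $s$ are inserted and deleted, and the solution is compared with the optimum for the current set. An algorithm is *$k$-stable* if every update modifies at most $k$ ranges, where absent points have range zero.

On the line they achieve ratio $1+\varepsilon$ with stability depending only on $\varepsilon$, and they show that this is impossible in the plane. For $\alpha\ge2$ in the plane they obtain a 17-stable 12-approximation, by giving each point the length of its longest spanning-tree edge as its range. By (1), the same method has constant stability and constant ratio whenever $\alpha\ge d$. For $\alpha<d$ we know of no earlier stable algorithm with a subpolynomial ratio, and of no lower bound that excludes constant stability with a constant ratio.

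Worst-case stability, also called recourse, has recently been studied for dynamic set cover [3, 17]. Those results concern a fixed set system with no connectivity requirement.

**Our contribution.** We study the following quantity.

**Definition 1.** For $k\ge2$, let $\mathrm{apx}(n,k)$ be the infimum of the approximation ratios of deterministic $k$-stable algorithms, on update sequences that start from $P=\{s\}$ and keep $|P|\le n$.

The algorithm knows $n$ and $k$. As in [6], its running time is not restricted. Logarithms are binary, hidden constants depend only on $d$ and $\alpha$, and $\lambda:=2+\log n/\log k$.

**Theorem 2.** *For every $d\ge2$ and $\alpha>1$ there is a constant $k_0$ such that, for all $k\ge k_0$,*
$$\mathrm{apx}(n,k)=\begin{cases}\Theta(1)&\text{if }\alpha\ge d,\\ \Theta(\log^2\lambda)&\text{if }d-1\le\alpha<d,\\ \Theta(\lambda)&\text{if }\alpha<d-1\text{ and }k\ge\log^4n.\end{cases}$$

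The first case is the known result just described. The other two follow from four new bounds.

- In Section 2 we give a $k$-stable $O(\log^2\lambda)$-approximation for $\alpha\ge d-1$. It covers the spanning-tree edges by quadtree cells, and equips each cell with relays that activate it wherever the message enters.
- In Section 3 we prove an $\Omega(\log^2\lambda)$ lower bound for all $1<\alpha<d$, using only insertions. The adversary works from small scales to large ones. The later updates are too few to let the algorithm revise its earlier decisions.
- In Section 4 we give an $O(\lambda)$-approximation in any metric space for $k\ge\log^4n$. We also prove a lower bound of $\Omega(\log n/\log(k\log n))$ for $\alpha<d-1$ and all $k$.

## 2 A stable algorithm for $\alpha\ge d-1$

Throughout this section $\alpha\ge d-1$. We first relate $\mathrm{OPT}$ to a covering problem. We then turn covers into range assignments, and finally we show how to maintain a cover.

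### 2.1 Covering a minimum spanning tree

Let $T$ be the minimum spanning tree of $P$, with ties broken by a fixed order on segments. After an insertion, all new edges of $T$ are incident to the new point. Degrees in $T$ are bounded, so each update changes $O(1)$ edges of $T$; see also [6].

A *cell* is a half-open dyadic cube $Q$, and its cost is $c(Q):=\mathrm{side}(Q)^\alpha$. For an edge $e$, let $Q_e$ be the smallest cell of side at least $|e|$ that contains the lexicographically smaller endpoint of $e$. The *weight* of $e$ is $w(e):=c(Q_e)$. A cell $Q$ *covers* $e$ if $Q_e\subseteq Q$. For a set $F$ of edges, $\tau(F)$ denotes the minimum total cost of a family of cells covering all of $F$.

The next proof uses a volume argument in the spirit of [8]. We apply it only to clusters that cross an annulus, which gains one dimension.

**Lemma 3.** $\tau(T)=O(\mathrm{OPT})$.

*Proof.* Let $B_i$ be the balls of an optimal assignment, with centers $p_i$ and radii $r_i>0$. Call an edge *near* if it lies in some concentric ball $5B_i$, and *far* otherwise. The edges in $5B_i$ are covered by $O(1)$ cells of side $O(r_i)$. It thus suffices to bound the total weight of the far edges.

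For a power of two $r$, an *$r$-cluster* is a component of the graph that joins points of $P$ at distance at most $r$. The far edges with length in $(r,2r]$ form a forest on the $r$-clusters. So their number is at most the number of incident clusters that do not contain $s$.

Let $C$ be such a cluster. Some $B_i$ with $p_i\notin C$ contains a point of $C$, and hence $r_i>r$. A far edge of length at most $2r$ has no endpoint in $3B_i$. Therefore $C$ *crosses* $B_i$, meaning that it has a point in $B_i$ and a point outside $3B_i$. Let $n_i(r)$ be the number of $r$-clusters crossing $B_i$. Since $\alpha\ge d-1$, the lemma follows from
$$\sum_{r<r_i}n_i(r)\,r^{d-1}=O(r_i^{d-1}).\tag{2}$$

The terms with $n_i(r)\le1$ are bounded by a geometric series. Suppose that $C$ and $C'$ are distinct $r$-clusters crossing $B_i$. Every subinterval of $[r_i,3r_i]$ of length $r$ contains the distance from $p_i$ to a point of $C$, and likewise for $C'$. So we can choose $\Omega(r_i/r)$ spheres around $p_i$ that pass through points of $C$, with radii in $[r_i,3r_i]$ differing by at least $r$.

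Each sphere has a point within $r/2$ of $C'$, and this point is more than $r/2$ away from $C$. As the sphere is connected, it has a point at distance exactly $3r/8$ from $C$. Place an open ball of radius $r/8$ there.

For every point of this ball, the distance to $P$ lies in $(r/4,r/2)$ and the nearest $r$-cluster is $C$. Hence the balls, taken over all $r$ and $C$, are disjoint. They lie in $4B_i$, and each pair $(r,C)$ contributes volume $\Omega(r_ir^{d-1})$. This proves (2). ∎

### 2.2 From covers to range assignments

One transmitter can serve a whole cell, but the message must first get to that transmitter. A single update may change where the message enters many cells. We therefore build relays along the boundary of each cell, and we record how far this construction has progressed.

A *plan* is a finitely supported function $b$ from cells to non-negative integers. A cell is *present* if $b(Q)>0$, and $\mathrm{cost}(b)$ is the total cost of the present cells. The plan is *valid* for $F$ if each $e\in F$ is covered by a cell $Q$ with $b(Q)\ge c(Q)/w(e)$. A *unit change* alters one value by one.

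**Lemma 4.** *There is a range assignment $\rho(P,b)$, determined by $P$ and the plan $b$, such that*

1. *its cost is $O(\mathrm{cost}(b))$;*
2. *an update of $P$, or a unit change of $b$, modifies $O(1)$ ranges;*
3. *it is feasible if $b$ is valid for $T$.*

*Proof.* Let $Q^+$ be the closed cube concentric with $Q$ and with four times its side. Any edge covered by $Q$ lies in $Q^+$. We use the following fact.

> (∗) A set of diameter $O(\sigma)$ meets $\partial Q^+$ for only $O(1)$ cells $Q$ of side at least $\sigma$.

Indeed, the facets of $Q^+$ lie at odd multiples of $\mathrm{side}(Q)/2$. So parallel facets belonging to cells of sides $\sigma'<\sigma''$ are at least $\sigma'/2$ apart. Hence only $O(1)$ side lengths occur in (∗), and each contributes $O(1)$ cells.

*The construction.* Fix a total order on $\mathbb R^d$ in which every cell is an interval, such as the Z-order. The *hub* of a cell is its first point of $P$, if it has one.

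For $f\in T$, let $Q(f)$ be the smallest present cell covering $f$, if there is one. The *ports* of a present cell $Q$ are the cells $Q(f)$ that are smaller than $Q$ and for which $f$ meets $\partial Q^+$. If $G$ is a port of $Q$, then $G^+$ meets $\partial Q^+$. By (∗), there are only $O(1)$ cells of which $G$ can ever be a port.

We connect the ports along a space-filling curve, as in [15]. Concatenating Hilbert curves of the facets gives a surjection $\gamma_Q:[0,1]\to\partial Q^+$ with
$$|\gamma_Q(t)-\gamma_Q(t')|=O\big(\mathrm{side}(Q)\,|t-t'|^{1/(d-1)}\big).$$
For each possible port $G$, fix a *position* $t$ with $\gamma_Q(t)\in G^+$.

Let $\kappa$ be a large integer constant. Partition $[0,1]$ into $\kappa\,b(Q)$ intervals by repeatedly halving the leftmost longest interval. In each interval that contains positions of ports, select a smallest such port, breaking ties in a fixed way. The selected ports $G_1,\dots,G_m$, ordered by position, are the *gates* of $Q$. Put $G_{m+1}:=Q$. For each present cell $Q$ we make the following requests.

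- $Q$ requests the range $9\sqrt d\,\mathrm{side}(Q)$.
- Each gate $G_i$ of $Q$ requests the range $\max\{|xy|:x\in G_i^+,\ y\in G_{i+1}^+\}$.

The range of a point is the largest request of a cell whose hub it is. In addition, $s$ gets a range of at least $\mathrm{diam}(Q^+)$ for every present $Q$ with $s\in Q^+$.

*Cost.* Let $t_i$ be the position of $G_i$. For $i<m$, the request of $G_i$ is
$$O\big(\mathrm{side}(G_i)+\mathrm{side}(G_{i+1})+\mathrm{side}(Q)(t_{i+1}-t_i)^{1/(d-1)}\big),$$
and the request of $G_m$ is $O(\mathrm{side}(Q))$. Since $\alpha\ge d-1$, these requests cost $O(c(Q)+\sum_ic(G_i))$ in total. Gates are present cells, and each is a gate $O(1)$ times. This proves part 1.

*Stability.* Adding or removing an edge $f$ affects only the port status of $Q(f)$. A unit change of $b(Q)$ affects $O(\kappa)$ intervals of $Q$. If it makes $Q$ appear or disappear, it also affects the port status of $Q$ and of its smallest present proper ancestor, but of no other cell. In all cases $O(1)$ requests change.

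When a point $p$ is inserted, each cell whose hub changes gets $p$ as its hub. Its previous hub, if any, is the successor of $p$ in $P$ in the fixed order. So the change of hubs affects at most two ranges. Deletions are symmetric. This proves part 2.

*Feasibility.* A present cell *fires* if its hub is reached. An edge of $T$ is *open* if a firing cell covers it. Let $Z$ be the set of points joined to $s$ by open edges. All points of $Z$ are reached.

Suppose that $Z\ne P$, and let $e$ be a shortest edge of $T$ leaving $Z$. Then $|e|$ is the distance between $Z$ and $P\setminus Z$. By validity, $e$ is covered by a cell $Q$ with $b(Q)\ge(\mathrm{side}(Q)/\mathrm{side}(Q_e))^{d-1}$. For $\kappa$ large enough, $\gamma_Q$ therefore maps each interval of $Q$ to a set of diameter at most $\delta:=|e|/(10\sqrt d)$. We show that $Q$ fires, which contradicts the choice of $e$.

This is immediate if $s\in Q^+$. Otherwise the open path from $s$ to $e$ has an edge $f$ that meets $\partial Q^+$. The cell $Q(f)$ lies inside a firing cell, so it fires as well. Let $\sigma$ be its side. If $\sigma\ge\mathrm{side}(Q)$, its hub reaches the hub of $Q$ directly.

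Otherwise $Q(f)$ is a port of $Q$, and the gate $G$ of its interval has side at most $\sigma$. The hub of $G$ is within distance $8\sqrt d\,\sigma+\delta$ of every point of $Q(f)^+$. If $\sigma\ge\delta$, it is reached from the hub of $Q(f)$. If $\sigma<\delta$, it is closer than $|e|$ to the endpoints of $f$, and so it belongs to $Z$. Thus $G$ fires. Then the subsequent gates fire, and finally $Q$ does. ∎

### 2.3 Maintaining a plan

**Lemma 5.** *Let $F$ be a dynamic set of at most $n$ edges, initially empty, and let $W\ge4$. A valid plan for $F$ of cost $O(\log^2(2+\log_Wn))\cdot\tau(F)$ can be maintained with $O(W)$ unit changes per insertion or deletion of an edge.*

The proof occupies the rest of this subsection. Its standard ingredients are the greedy algorithm for polymatroids [7], dyadic decompositions of prefixes [2], and gradual rebuilding [14].

**Bands.** Let $L\ge16$ be the smallest power of two with $W^L\ge n$, and let $H:=\log L$. A *band* consists of the edges whose weight lies in $[W^j,W^{j+1})$, for an integer $j$. Split the bands into groups of $L$ consecutive bands.

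The edges covered by a cell $Q$ belong to at most two groups, apart from edges of weight at most $c(Q)/n$. These can be covered individually at total cost at most $c(Q)$. So the values of $\tau$ on the groups sum to at most $3\tau(F)$, and we may treat the groups separately and add their plans.

From now on $F$ consists of bands $F_1,\dots,F_L$. The weights in $F_j$ lie in $[u_j,u_{j+1})$, where $u_{j+1}=Wu_j$. Put $\theta_j(Q):=\lceil c(Q)/u_j\rceil$. A plan is valid for $F_j$ if the cells with $b(Q)\ge\theta_j(Q)$ cover $F_j$.

**Cost shares.** If $Q$ covers all edges of a set $A$, then
$$\tau(A)=\min\Big(c(Q),\ \sum_{Q'}\tau(A_{Q'})+\sum_{e\in A:\,Q_e=Q}w(e)\Big),$$
where $Q'$ ranges over the children of $Q$ and $A_{Q'}$ is the part of $A$ covered by $Q'$. The minimum of a constant and a monotone submodular function is monotone and submodular. By induction, so is $\tau$.

Order the edges by band, and in a fixed way within each band. Let $y(e)$ be the increase in $\tau$ when $e$ is added to the edges of $F$ that precede it. Absent edges have $y(e)=0$. Submodularity gives $y(A)\le\tau(A)$ for all $A\subseteq F$, with equality for prefixes. This has two consequences.

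- **(Y1)** The cells of an optimal cover of $F_1\cup\dots\cup F_j$ are disjoint. For each of these cells $Q$, the edges of $F_1\cup\dots\cup F_j$ that it covers have total share exactly $c(Q)$.
- **(Y2)** Inserting or deleting $e$ changes $y$ by at most $2w(e)$ in the $\ell_1$-norm, and does not affect earlier bands. Indeed, upon insertion $y(e)\le w(e)$, no other share increases, and the total does not decrease.

**Blocks and ticks.** Let $2^{\nu(i)}$ be the largest power of two dividing $i$. For $1\le i\le L$, *block* $i$ consists of the bands with index in $(i-2^{\nu(i)},i]$. Every band lies in at most $H+1$ blocks. Every proper prefix of the bands is a disjoint union of at most $H$ blocks. Let $Y_i$ be the current total share of block $i$.

The $t$-th update in band $j$ gives one *tick* to block $j$, and one to block $j+1+\nu(t)$ if that block exists. So block $i\ge j$ is ticked once in any $2^{i-j}$ consecutive updates of band $j$. By (Y2), from one tick of block $i$ up to and including the next, its shares change by at most
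$$\sum_{j\le i}2^{i-j}\cdot2u_{j+1}\le4u_{i+1}=:\Delta_i.$$
Put $g:=H+5$. Since $W\ge4$, we have
$$u_{i+g}\ge64L^2\Delta_i.\tag{3}$$

**The work of a block.** Block $i$ maintains a plan $a_{i,j}$ for each band $j\ge i+g$. It works in phases. At the start of a phase it takes a snapshot $\hat y$ of its shares, with total $\hat Y$. Write $\hat y(Q)$ for the snapshot share of the edges covered by $Q$.

Let $\mathcal C$ be the family of maximal cells with $\hat y(Q)\ge c(Q)/(2H)$. These cells are disjoint, so they cost at most $2H\hat Y$ in total. The *target* of the phase is to have $a_{i,j}(Q)=\theta_j(Q)$ for all $Q\in\mathcal C$ with $c(Q)\ge u_j$, and zero elsewhere. Summed over $j$, the target has $\ell_1$-norm at most $8H\hat Y/u_{i+g}$.

The phase lasts $\max(1,\lceil\hat Y/(L\Delta_i)\rceil)$ ticks. The block makes at most one unit change per tick. It first raises all values that are below the target, and then lowers those that are above it.

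During the phase the shares change by at most $\hat Y/L+\Delta_i$. Applied to the previous phase, this shows that the previous snapshot had total at most $2(\hat Y+\Delta_i)$. By (3), the number of unit changes needed is at most
$$\frac{24H(\hat Y+\Delta_i)}{u_{i+g}}\le\frac{\hat Y+\Delta_i}{2L\Delta_i},$$
so the phase is long enough. At all times we have the following.

- **(B1)** The plans of block $i$ dominate the target of one of its last two snapshots. This snapshot, denoted $\hat y_i$, differs from the current shares of the block by $O(Y_i/L+\Delta_i)$ in the $\ell_1$-norm.
- **(B2)** The cells present in at least one plan of block $i$ cost $O(HY_i)$ in total.

To see (B2), note that by (3) a nonzero target requires $\hat Y\ge32L\Delta_i$. In that case $Y_i\ge\hat Y/2$ throughout this phase and the next.

**The work of a band.** Fix a band $j$ and let $a:=\sum_ia_{i,j}$. The *price* of a cell $Q$ is $\max(0,\theta_j(Q)-a(Q))$. Let $m_j$ be the minimum total price of a cover of $F_j$. For a cover $\mathcal X$, let $x_{\mathcal X}$ be the plan that equals the current price on $\mathcal X$ and is zero elsewhere. Then $a+x_{\mathcal X}$ is valid for $F_j$.

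An *event* is an update of $F_j$ or a unit change of $a$. We keep $\mathcal X$ a cover by adding $Q_e$ whenever an edge $e$ is inserted. An event thus changes $x_{\mathcal X}$, and also $m_j$, by at most $\omega:=\lceil W\rceil$.

The band also works in phases. Let $m$ be the value of $m_j$ at the start of a phase. At that moment the plan of the band is $x_{\mathcal X}$, for a cover $\mathcal X$ of price at most $2m$.

- If $m<4\omega$, the phase lasts one event. We then switch to a cover of minimum price, using $O(\omega)$ unit changes.
- Otherwise we choose a cover $\mathcal X'$ of minimum price, and the phase lasts $\lfloor m/(4\omega)\rfloor$ events. We keep $x_{\mathcal X}$ up to date while gradually adding $x_{\mathcal X'}$. Then we keep $x_{\mathcal X'}$ up to date while gradually removing $x_{\mathcal X}$. This takes $O(\omega)$ unit changes per event. Throughout the phase $m_j\ge3m/4$, and at its end $\mathcal X'$ has price at most $5m/4\le2m_j$.

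In both cases the covers in use have price $O(m_j)$. Their cells with $a(Q)>0$ are already counted in (B2). The remaining ones cost $O(u_jm_j)$.

**Putting it together.** Our plan is the sum of the plans of all blocks and bands, so it is valid. An update causes at most two ticks and three events, and hence $O(W)$ unit changes. By (B2), the blocks contribute cost $O(H)\sum_iY_i=O(H^2)\tau(F)$.

It remains to bound $\sum_ju_jm_j$. If $F_j$ is empty then $m_j=0$. So assume it is not, which gives $u_j\le\tau(F)$. Write the bands $1,\dots,j-g$ as a disjoint union of a set $\Pi$ of at most $H$ blocks; this set is empty if $j\le g$. Take an optimal cover of $F_1\cup\dots\cup F_j$, and let $Q$ be one of its cells that covers an edge of $F_j$. Then $c(Q)\ge u_j$.

If $\hat y_i(Q)\ge c(Q)/(2H)$ for some $i\in\Pi$, then by (B1) the cell $Q$ lies in a cell of price zero, which we use instead. Otherwise the snapshots account for at most half of $c(Q)$. By (Y1), the other half comes from the bands $j-g+1,\dots,j$ and from the differences between current shares and snapshots. The price of $Q$ is at most $2c(Q)/u_j$. Summing over these disjoint cells gives
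$$u_jm_j\le4\sum_{j-g<h\le j}y(F_h)+\sum_{i\in\Pi}O(Y_i/L+\Delta_i)\le4\sum_{j-g<h\le j}y(F_h)+O(\tau(F)/L),$$
where the last step uses (3). Hence $\sum_ju_jm_j=O(H)\tau(F)$, which proves Lemma 5. ∎

Apply Lemma 5 to the edges of $T$ with $W=k/C$, for a large constant $C$, processing edge deletions before edge insertions. With Lemmas 3 and 4 this yields the following.

**Theorem 6.** *For $\alpha\ge d-1$ and $k\ge k_0$ there is a $k$-stable $O(\log^2\lambda)$-approximation algorithm in $\mathbb R^d$.*

## 3 A matching lower bound for $\alpha<d$

**Theorem 7.** *For $1<\alpha<d$ and $k\ge2$, every deterministic $k$-stable algorithm in $\mathbb R^d$ has approximation ratio $\Omega(\log^2\lambda)$, even if there are only insertions.*

The proof combines two effects. First, the adversary abandons a region as soon as the algorithm relies on large balls there. This idea comes from the lower bounds for parking permits [13] and online sum-radii clustering [9]. Second, the regions are chosen at random, so that they overlap in a way the algorithm cannot anticipate. Our analysis of the overlap is modelled on the resistance bound for percolation on trees [12]. It needs a separate argument, because here the algorithm influences the tree.

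### 3.1 The construction

Fix the algorithm and an integer $H\ge1$. Take the complete 512-ary tree of height $H$, and number its nodes $1,\dots,N$ in post-order. Let $p:=1/128$ and $m:=128\,CNk$, where $C$ is a large integer constant. Put
$$M:=m^d,\qquad K:=M^{1/\alpha},\qquad R_t:=K^{t-N}.$$

**Cubes.** A *cube of type $t$* has side $R_t$ and *weight* $\mu(Q):=R_t^\alpha=M^{t-N}$. The only cube of type $N$ is $[0,1]^d$. A cube of type $t\ge2$ with lowest corner $z$ contains $M$ cubes of type $t-1$, its *subcubes*, which carry the *labels* $1,\dots,M$. Their lowest corners form the grid $z+\sigma_t\{0,\dots,m-1\}^d$, where $\sigma_t:=R_t/(4m)$.

Because $\alpha<d$, we have $\sigma_t/R_{t-1}=m^{d/\alpha-1}/4\ge4$ for large $C$. So the subcubes lie in $z+[0,R_t/4]^d$, and distinct cubes of type $t$ are at least $3R_t$ apart.

**Observation 8.** *The cubes of type $u$ that meet a ball of radius $r\ge R_u$ have total weight $O(r^\alpha)$.*

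*Proof.* This is clear for $r\ge1$. Otherwise $R_{t-1}\le r<R_t$ for some $t>u$. The ball meets at most one cube of type $t$, and $O(1+(r/\sigma_t)^d)$ of its subcubes. Now $R_{t-1}^\alpha\le r^\alpha$ and $(r/\sigma_t)^dR_{t-1}^\alpha=4^d(r/R_t)^dR_t^\alpha\le4^dr^\alpha$. ∎

**The background.** In each cube, join neighboring points of its grid by segments. The union of these $O(M^N)$ segments is connected, and it contains the lowest corner of every cube. Let $s$ be the origin.

The adversary first inserts points that divide each segment into $J$ equal pieces, including the endpoints. Giving all of them range $1/J$ reaches them at cost $O(M^NJ^{1-\alpha})$. This is at most $M^{-N}$ for a suitable $J=M^{O(N)}$.

All later points are centers of cubes. The segments of a cube avoid the interiors of its subcubes. Hence the center of a cube of type $t$ is at least $R_t/4$ away from every other point.

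**The adversary.** The cube of type $N$ is declared *active*, and the adversary calls $\mathrm{Play}(N)$. If $v$ is a leaf, $\mathrm{Play}(v)$ inserts the centers of the active cubes of type $v$. We call these insertions *stage $v$*. Otherwise $\mathrm{Play}(v)$ does the following for each child $u$ of $v$, in increasing order.

1. Draw a uniformly random set $S_u$ of $pM$ labels. A cube of type $u$ becomes active if its label is in $S_u$ and it lies in an active cube $Q$ of type $v$ that has not stopped. We call it an *offspring* of $Q$.
2. Call $\mathrm{Play}(u)$.
3. Each such cube $Q$ *stops at $u$* if fewer than half of its offspring of type $u$ are settled.

Here an active cube of type $u$ is *settled* if, when $\mathrm{Play}(u)$ ends, every point inserted into it during $\mathrm{Play}(u)$ lies in a ball of the algorithm that has radius at most $R_u$ and is centered at another point.

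Note that in step 1 the new offspring of $Q$ have total weight exactly $p\mu(Q)$. Let $A\ge1$ be the total weight of all active cubes. Let $\mathrm{ALG}$ and $\mathrm{OPT}$ refer to the final point set.

### 3.2 The cost of the algorithm

**Lemma 9.** *For every outcome of the random choices, $\mathrm{ALG}=\Omega(A)$.*

*Proof.* We view a range modification as removing one ball and creating another. Let $\mathcal B$ consist of the final balls, together with the balls of radius at most $R_{t-1}$ that were removed in some stage $t\ge2$. Then $\mathcal B$ contains every ball of radius at most $R_v$ that exists when $\mathrm{Play}(v)$ ends.

A ball of radius $r$ has *nominal radius* $r^*:=\max(r,2R_{t-1})$ if it was created in stage $t\ge2$, and $r^*:=r$ otherwise. Stage $t$ has at most $R_t^{-\alpha}$ insertions, so
$$\sum_{\mathcal B}(r^*)^\alpha\le\mathrm{ALG}+\sum_tO\big(kR_t^{-\alpha}R_{t-1}^\alpha\big)=\mathrm{ALG}+O(Nk/M).\tag{4}$$

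Call a settled cube $Q$ of type $v$ *paid* if $v$ is a leaf or $Q$ has stopped. Let $u:=v-1$ in the first case, and let $u$ be the child at which $Q$ stopped in the second. We charge $Q$ to the balls of $\mathcal B$ that meet $Q$ and have $r^*\in(R_u,R_v]$.

*These balls have total nominal cost $\Omega(\mu(Q))$.* If $v$ is a leaf, the center of $Q$ lies in a ball of $\mathcal B$ with nominal radius in $[R_v/4,R_v]$. Otherwise the unsettled offspring of type $u$ have weight at least $p\mu(Q)/2$. Each contains a point that was not served by a ball of radius at most $R_u$ when $\mathrm{Play}(u)$ ended, but is served by one of radius at most $R_v$ when $\mathrm{Play}(v)$ ends. The latter ball either has radius above $R_u$ or was created in a stage $t>u$. In both cases $r^*\in(R_u,R_v]$, and Observation 8 gives the bound.

*No ball is charged twice.* Suppose a ball is charged by $Q$ and by another cube $Q'$ of type $v'\le v$. Then $u<v'\le v$. So either $v'=v$, or $v'$ lies in the subtree of a child of $v$ that comes after $u$. As $Q$ stopped at $u$ in the latter case, $Q'$ always lies in a cube of type $v$ other than $Q$. A ball of radius at most $R_v$ cannot meet both.

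Let $A_{\rm paid}$ and $A_{\rm set}$ be the total weights of the paid and the settled cubes. By (4), $A_{\rm paid}=O(\mathrm{ALG}+Nk/M)$. A settled cube $Q$ that is not paid never stops, so its settled offspring weigh at least $512\cdot p\mu(Q)/2=2\mu(Q)$. Hence $A_{\rm set}\ge2(A_{\rm set}-A_{\rm paid})$, that is, $A_{\rm set}\le2A_{\rm paid}$.

At least half of the offspring of a cube are settled, for every type except the one at which the cube stops. Therefore $A\le1+2A_{\rm set}+pA$. Finally, either the cube of type $N$ is settled and $A_{\rm set}\ge1$, or $\mathrm{ALG}\ge1$. Altogether $A=O(\mathrm{ALG}+Nk/M)$. Since $A\ge1$ and $Nk/M\le1/C$, the lemma follows. ∎

### 3.3 The cost of an optimal solution

**Lemma 10.** $\mathbb E[\mathrm{OPT}]=O(\mathbb E[A]/H^2)$.

*Proof.* Let $x$ be a uniformly random cube of type 1, independent of the adversary. Identify $x$ with the independent labels $x_1,\dots,x_{N-1}$ of the cubes containing it. We write $\langle\cdot\rangle$ for the expectation over $x$ and the label sets, and $\|\cdot\|$ for the corresponding $L^2$-norm. Conditional expectations are over the label sets, with $x$ fixed. The operator $\mathrm{av}_t$ averages over $x_1,\dots,x_{t-1}$, that is, over the cube of type $t$ containing $x$.

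Let $\chi_v$ indicate that $x$ lies in an active cube whose type is a leaf in the subtree of $v$. For each maximal active cube of leaf type, give its lowest corner a range equal to its diameter. Together with the background this is feasible. Since $\mathrm{av}_N\chi_N\ge M^{1-N}$, we get $\mathbb E[\mathrm{OPT}]=O(\langle\chi_N\rangle)$. Define
$$f_v:=\mathrm{av}_v\chi_v,\qquad g_v:=\mathbb E[\chi_v\mid\text{sets drawn before Play}(v)\text{ is called}],$$
$$w_v:=\langle\chi_v\rangle,\qquad z_v:=\|f_v\|^2+\|g_v\|^2.$$

*Claim.* If $v$ has children $u_1<\dots<u_{512}$, then
$$z_v\le3072\Big(\sum_iw_{u_i}-w_v\Big)+\frac12\sum_iz_{u_i}.$$

*Proof of the claim.* Write $X_i:=\chi_{u_i}$, and let $\mathcal F_i$ be generated by the sets drawn before $S_{u_i}$. Put
$$G_i:=\mathbb E[X_i\mid\mathcal F_i],\qquad G:=\sum_iG_i,\qquad D_i:=\mathrm{av}_{u_i+1}(X_i-G_i),\qquad\varepsilon^2:=p\sum_iz_{u_i}.$$
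The algorithm is deterministic, so $X_i$ is determined by $\mathcal F_j$ for $j>i$. Hence the $D_i$ are martingale differences.

Both $f_{u_i}$ and $g_{u_i}$ vanish unless $x_{u_i}\in S_{u_i}$. This event has probability $p$ over $x_{u_i}$, and also probability $p$ over $S_{u_i}$. By Cauchy–Schwarz,
$$\|G_i\|^2\le p\|g_{u_i}\|^2\qquad\text{and}\qquad\|D_i\|^2\le\|\mathrm{av}_{u_i+1}X_i\|^2\le p\|f_{u_i}\|^2.$$
So $\sum_i\|G_i\|^2\le\varepsilon^2$ and $\sum_i\|D_i\|^2\le\varepsilon^2$.

Let $i<j$. All nodes in the subtree of $u_j$ have numbers above $u_i$, so $G_j$ does not depend on $x_1,\dots,x_{u_i}$. Therefore
$$\langle X_iX_j\rangle=\langle X_iG_j\rangle=\langle G_iG_j\rangle+\langle D_iG_j\rangle.$$
By Doob's $L^2$ maximal inequality, $D^*:=\max_j|\sum_{i<j}D_i|$ satisfies $\|D^*\|\le2\varepsilon$. Since all $G_j$ are non-negative,
$$\Gamma:=\sum_{i<j}\langle X_iX_j\rangle\ge\frac{\|G\|^2-\varepsilon^2}{2}-2\varepsilon\|G\|\ge\frac14\|G\|^2-\frac92\varepsilon^2.$$

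Let $X:=\sum_iX_i$, so that $\chi_v=\min(X,1)$. Then $g_v\le\mathbb E[G\mid\mathcal F_1]$ and $f_v\le\mathrm{av}_v(G+\sum_iD_i)$. Hence $\|g_v\|\le\|G\|$ and $\|f_v\|\le\|G\|+\varepsilon$. It follows that
$$z_v\le3\|G\|^2+2\varepsilon^2\le12\Gamma+56\varepsilon^2.$$
The claim now follows from $56p\le1/2$ and $\Gamma=\langle X(X-1)/2\rangle\le256\langle X-\chi_v\rangle$. ◁

Let $W_h$ and $Z_h$ be the sums of $w_v$ and $z_v$ over the nodes of height $h$. Let $A_h$ be the expected weight of the active cubes whose type has height $h$. These quantities are positive, because leaf 1 always has active cubes. Put $\Psi_h:=3072\,W_h+Z_h/2$. The claim gives $\Psi_{h-1}\ge\Psi_h+Z_h/2$.

As $f_v$ vanishes outside the active cubes of type $v$, Cauchy–Schwarz gives $Z_h\ge W_h^2/A_h$. Moreover $Z_h\le2W_h\le2A_h$. So there is a constant $c>0$ with
$$\Psi_{h-1}\ge\Psi_h(1+c\Psi_h/A_h)\qquad\text{and}\qquad c\Psi_h/A_h\le1.$$
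This implies $1/\Psi_h-1/\Psi_{h-1}\ge c/(2A_h)$. Summing over $h$, we obtain
$$\frac1{\Psi_H}\ge\frac c2\sum_{h=1}^H\frac1{A_h}\ge\frac{cH^2}{2\,\mathbb E[A]}.$$
Since $\langle\chi_N\rangle\le\Psi_H$, the lemma follows. ∎

By Lemmas 9 and 10, some outcome has $\mathrm{ALG}=\Omega(H^2)\cdot\mathrm{OPT}$. The number of points is $M^{O(N)}$, and its logarithm is $2^{O(H)}\log k$. So we can take $H=\Omega(\log\lambda)$ once $\lambda$ exceeds a constant. For bounded $\lambda$ there is nothing to prove. This completes the proof of Theorem 7.

## 4 The problem for $\alpha<d-1$ and in general metric spaces

### 4.1 A stable algorithm in any metric space

A *star* is a finite set $S$ of points, and its weight is $\mathrm{diam}(S)^\alpha$. A *star graph* is a bipartite graph on $P$ and a collection of stars, in which each star is joined to some of its points that are currently in $P$. A point that is deleted and inserted again counts as a new point.

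The next lemma, a variant of the heavy-path idea [16], allows us to ignore the direction of the broadcast.

**Lemma 11.** *Suppose we maintain a star graph with $n^{O(1)}$ vertices, changing at most $m$ edges per update, such that $P$ lies in one component after each update. Then we can maintain a feasible assignment of at most three times the total weight of the stars, with stability $O(m\log n)$.*

*Proof.* Maintain a spanning forest, using $O(m)$ links and cuts per update. The *branches* of a vertex are the components of its tree that arise when it is removed. The two largest branches are *major*, with ties broken by a fixed order on the neighbors.

For each star $S$, select its neighbors in the major branches and its neighbor towards $s$. A point's range is the largest diameter of a star that selected it. This is feasible and has the stated cost.

We claim that, for any vertex $a$, only $O(\log n)$ vertices $v$ have $a$ in a branch that is not major. Root the tree at $a$. Such a vertex $v$ has two child subtrees that are each at least as large as the part of the tree outside the subtree of $v$. So the subtree of $v$ contains at least two thirds of the tree, and all such vertices lie on one path from $a$. From each to the next, the outside part at least doubles. This proves the claim.

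Consider a link with endpoint $a$. For every other vertex in the tree of $a$, only the branch containing $a$ grows. Its major branches can therefore change only if that branch was not major, which happens $O(\log n)$ times. Cuts are symmetric. Finally, the claim with $a=s$ shows that at any time only $O(\log n)$ stars select a neighbor outside their major branches. ∎

Let $\mathcal T(P,m)$ be a minimum-weight family of stars on $P$ that connects $P$ into at most $m+1$ components and has each point in at most two stars.

**Lemma 12.** *If $P'$ arises from $P$ by at most $m$ updates, then $\mathcal T(P,m)$ has weight at most $2^\alpha\,\mathrm{OPT}(P')$.*

*Proof.* Take a broadcast tree of an optimal assignment $\rho$ for $P'$. For each $p\in P'$, form a star from those among $p$ and its children that lie in $P$. Its diameter is at most $2\rho(p)$, and each point is in at most two stars.

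Following parents connects each point of $P\cap P'$ to $s$ or to the star of a point in $P'\setminus P$. So there are at most $1+|P'\setminus P|+|P\setminus P'|\le m+1$ components. ∎

**Theorem 13.** *In any metric space, for $\alpha>1$ and $k\ge\max(k_0,\log^4n)$, there is a $k$-stable $O(\lambda)$-approximation algorithm.*

*Proof.* Put $K:=\lceil k^{1/5}\rceil$ and $L:=\lceil\log_Kn\rceil=O(\lambda)$. Let $m_0:=0$, and let $m_h:=5K^h$ for $1\le h\le L$. Time is measured in updates.

For $0\le h\le L$ and $i\ge0$, a *version* $(h,i)$ is born at time $iK^h$. If $h<L$ and $i\ge K$, its *parent* is $(h+1,\lfloor i/K\rfloor-1)$. The parent was born between $K^{h+1}$ and $2K^{h+1}$ updates earlier.

At its birth, a version considers the components into which the stars of its ancestors connect the current set $P$. Say there are $c$ of them. It then scans the stars of $\mathcal T(P,m_h)$. From each star it keeps one point per component met, and it merges these components. Stars that meet only one component are discarded. The resulting stars have total size at most $2c$, and they leave at most $m_h+1$ components.

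We have $c=O(LK^{h+1})$. Indeed, the parent left at most $m_{h+1}+1$ components. Each later update added $O(L)$ components, because a point lies in at most two stars of each ancestor. If there is no parent, then $|P|\le K^{h+1}$.

The star graph is maintained as follows. A version with $h=0$ is installed at once, and removed at the next update. A version with $h\ge1$ is installed gradually during its first $K^h$ updates. It is kept until age $4K^h$, and removed gradually by age $5K^h$. Edges to deleted points are dropped.

At time $t$, the ancestor of $(0,t)$ with first index $h\ge1$, if it exists, has age between $K^h$ and $2(K+\dots+K^h)\le4K^h$. So all ancestors of $(0,t)$ are completely installed, and $P$ is connected.

There are $O(L)$ versions in the graph, and each has weight $O(\mathrm{OPT})$ by Lemma 12. Each update changes $O(L^2K)$ edges. Lemma 11 now gives ratio $O(\lambda)$ and stability $O(K\log^3n)=O(k^{19/20})$, which is at most $k$ when $k_0$ is large enough. ∎

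### 4.2 A matching lower bound

**Theorem 14.** *For $1<\alpha<d-1$ and $k\ge2$, every deterministic $k$-stable algorithm in $\mathbb R^d$ has approximation ratio $\Omega(\log n/\log(k\log n))$.*

*Proof.* The adversary plays $L\ge2$ rounds, and in each round it disconnects $L$ groups of wires. The algorithm either serves all of these groups by small balls, or it is forced to keep a large ball that is useless for the later rounds.

Choose integers $B=L^{O(1)}$ and $K=(kL)^{O(1)}$ with
$$B^{\alpha-1}\ge2L^2,\qquad K\ge32kLB,\qquad K^{d-1-\alpha}\ge(8L^2)^\alpha.$$
For $1\le t\le L$ put
$$n_t:=K^{L+1-t},\qquad N_t:=n_t^{d-1},\qquad\sigma_t:=\frac1{4L^2n_t},\qquad g_t:=(LN_t)^{-1/\alpha}.$$
Then
$$(\sigma_t/2)^\alpha N_t\ge1,\quad\text{and hence}\quad g_t\le\sigma_t/2.\tag{5}$$

*Heights.* For $1\le t,i\le L$, choose a set $Z_{t,i}\subset[0,1]$ of $n_t$ *heights*. Heights in the same set must be at least $1/(8n_t)$ apart. Any two heights with first indices $t$ and $t'$ must be at least $\max(\sigma_t,\sigma_{t'})$ apart. We can choose them greedily by decreasing $t$, since the two conditions exclude sets of measure at most $1/4$ and $1/2$.

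*Intervals.* Take the complete $L$-ary tree of depth $L$. Each node $u$ of depth $t$ gets an interval $I_u$ of length $\ell_t:=10L(3L)^{L-t}$, starting with $[0,\ell_0]$ at the root. The interval of a node is cut into $L$ equal parts $J_u$, one for each child $u$, and $I_u$ is the middle third of $J_u$.

Let $h_u(x)$ be the distance from $x$ to $\mathbb R\setminus J_u$. This function is 1-Lipschitz. It is at most $3\ell_t/2$ everywhere, and at least $\ell_t$ on $I_u$.

*Wires.* Note that $d\ge3$. Use coordinates $(x,y,z)\in\mathbb R\times\mathbb R^{d-2}\times\mathbb R$, and let $e_1$ be the first unit vector of $\mathbb R^{d-2}$. Let $u$ have depth $t$ and be the $i$-th child of $v$. The *group* of $u$ consists of the $N_t$ *wires*
$$\{(x,\ y+h_u(x)e_1,\ z):x\in I_v\},\qquad y\in\{0,\tfrac1{n_t},\dots,1-\tfrac1{n_t}\}^{d-2},\quad z\in Z_{t,i}.$$
For each such pair $(y,z)$ there is also a *rail* $[-1,\ell_0]\times\{y\}\times\{z+g_t\}$. The left end of each rail is joined to $s:=(-1,0,0)$ by a segment. The left end of each wire is joined to its rail by a *bridge* of length $g_t$ in the $z$-direction.

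The adversary first inserts points along the wires, the rails and the segments to $s$, including all junctions and bridge ends. It places them so densely that relaying along all these curves costs at most 1. It also inserts points that divide each bridge of depth $t$ into $B^t$ equal pieces. In total, $K^{O(L)}$ points suffice.

A group is *exposed* if its bridges have no interior points. Two wires of one group with the same height are at least $1/(2n_t)$ apart. Together with the spacing of the heights and (5), this gives three properties.

- **(W1)** Distinct wires of depth $t$ are at least $\sigma_t$ apart.
- **(W2)** A wire of an exposed group of depth $t$ is at least $g_t$ away from all other points.
- **(W3)** A ball of radius $r\ge\sigma_t/2$ meets $O(r^\alpha N_t)$ wires of a group of depth $t$.

For (W3) we may assume $r\le1$. The ball then meets $O(1+r^{d-1}N_t)$ wires of the group, and we apply (5) and $\alpha<d-1$.

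A ball *enters* a wire if it contains a point of the wire but is not centered on it. Every wire must be entered. A ball is *$t$-small* if its radius is less than $\sigma_t/2$. By (W1), a $t$-small ball enters at most one wire of depth $t$.

*The adversary.* Let $v_0$ be the root. In round $t$, the adversary deletes points from the bridges of all proper descendants of $v_{t-1}$, reducing their number of equal pieces by a factor $B$. This exposes the groups of the children of $v_{t-1}$. There are then two cases.

- *Case I:* for some child, at least half of its wires are not entered by $t$-small balls. Let $v_t$ be such a child.
- *Case II:* there is no such child. Let $v_t$ be any child.

Round $t$ has at most $\sum_{i\ge0}(LB)^{i+1}N_{t+i}\le2LBN_t$ deletions. So after round $t$ the algorithm makes at most $4kLBN_t/K\le N_t/8$ further modifications.

*The final optimum is $O(1)$.* Crossing the bridges of $v_1,\dots,v_L$ directly costs $\sum_tN_tg_t^\alpha=1$. All other exposed groups belong to siblings $u$ of these nodes. For $x^*\in I_{v_L}$ they have $h_u(x^*)=0$, so one ball of radius $O(1)$, centered on a rail near $x^*$, meets all their wires.

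Each remaining node lies $i\ge1$ levels below a sibling of some $v_t$. Its bridges have $B^i$ pieces, so using them costs $B^{-i(\alpha-1)}/L$. There are at most $L^{i+1}$ such nodes for each $t$ and $i$. Their total cost is at most $L\sum_{i\ge1}(2L)^{-i}\le1$.

*The final cost of the algorithm is $\Omega(L)$.* We may assume that all final radii are at most $L$.

If round $t$ is in Case II, then at least $LN_t/4$ of the $t$-small entering balls survive to the end. By (W2), each has radius at least $g_t$. Charge $g_t^\alpha$ to each of them, which gives at least $1/4$ for the round. The values $g_t^\alpha$ grow geometrically, so over all rounds a ball is charged at most twice its cost.

If round $t$ is in Case I, then at the end at least $N_t/4$ wires of $v_t$ are entered by balls that are not $t$-small. By (W3), these balls cost $\Omega(1)$.

No ball is counted in this way for two rounds $t<t'$. Indeed, a point on a wire of $v_{t'}$ has $x\in I_{v_t}$ and first $y$-coordinate at most $1+\ell_t/4$. A point on a wire of $v_t$ within distance $2L$ of it would have first $y$-coordinate at least $\ell_t-2L$. These bounds differ by more than $2L$, since $\ell_t\ge10L$.

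One of the two cases occurs in at least $L/2$ rounds, so the ratio is $\Omega(L)$. The number of points is $(kL)^{O(L)}$, which allows $L=\Omega(\log n/\log(k\log n))$. ∎

For $k\ge\log^4n$ we have $\log(k\log n)=\Theta(\log k)$. Hence Theorems 6, 7, 13 and 14 together prove Theorem 2. Taking $d>\alpha+1$ also shows that Theorem 13 is optimal for general metric spaces, for every $\alpha>1$.

## 5 Concluding remarks

The trade-off between stability and approximation ratio changes at $\alpha=d$ and again at $\alpha=d-1$. The spanning-tree algorithm of [6] achieves constant stability and constant ratio exactly when any deterministic algorithm does. For every $1<\alpha<d$, polynomial stability is both necessary and sufficient for a constant ratio.

Three questions remain. For $\alpha<d-1$ and $k<\log^4n$, Theorem 14 gives a lower bound of $\Omega(\log n/\log\log n)$, but we have no matching algorithm. Our adversaries are adaptive, so randomized algorithms may do better against an oblivious adversary. Finally, we have not tried to bound the update time, and it would be interesting to obtain Theorem 6 with polylogarithmic time per update.
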